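\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unruh-DeWitt detector mirrors at arbitrary coupling:\\
Separability in a cavity and entanglement in an array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the late-time entanglement of the internal oscillators of Unruh-DeWitt detector mirrors in (1+1) dimensions, with no restriction on the coupling strength. For a symmetric cavity we prove that the oscillators are separable at all couplings and frequencies if and only if they are separable at all frequencies in lowest-order perturbation theory. Two nonoverlapping mirrors, identical or not, are always separable if their coupling profiles are log-concave, or if the gap is at least a quarter of their mean thickness. For pointlike mirrors we prove the separability found numerically by Lin, above an explicit UV cutoff. This separability does not extend to arrays. With gaps $d$ and thickness $w$, the smallest number of mirrors that can be entangled is $2\ln(d/w)+O(1)$. In every gap the vacuum Casimir energy density is finite and negative, whether or not the oscillators are entangled.
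\end{abstract}

\maketitle

\section{Introduction}

Two perfect mirrors a distance $d$ apart in (1+1) dimensions enclose a Casimir energy density $-\pi/(24d^2)$ \cite{Ca48,BD82}. A boundary condition has no quantum state, but a physical mirror reflects by means of internal degrees of freedom, and these become correlated with those of its neighbor through the field. It is natural to ask whether the correlations amount to entanglement.

Mirror models with an internal harmonic oscillator (HO) were developed by Galley, Behunin, and Hu \cite{GBH13} and by Sinha, Lin, and Hu \cite{SLH15}. Lin \cite{Lin18} built a cavity from two identical, pointlike, derivative-coupled Unruh-DeWitt detectors and showed that its late-time Casimir energy density is negative. In the parameter ranges he explored numerically, the two HOs were separable whenever the UV cutoff was high enough for that energy density to converge. Entanglement appeared only next to regions where the cutoff spoils the uncertainty relation.

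Similar behavior is known from quantum Brownian motion. Lin and Hu \cite{LH09}, Zell, Queisser, and Klesse \cite{ZQK09}, and Fleming, Roura, and Hu \cite{FRH11} found late-time entanglement of two HOs in a common field only at separations of the order of the cutoff length. Hsiang and Hu added a direct coupling between the HOs \cite{HH15}. In Ref.~\cite{ZQK09} the critical distance was observed to depend only slightly on the damping constant. These conclusions rest on numerical evaluation or on expansions in particular regimes. We know of no proof of separability that covers all couplings and frequencies.

In this paper we give such a proof for any number of unequal mirrors of finite thickness. The main step reduces the exact problem to an inequality that is linear in the self-energy, and therefore independent of the coupling strength. For a symmetric cavity the inequality is also necessary. It gives purely geometric conditions for separability, and it shows where the conclusion of Ref.~\cite{Lin18} stops: entanglement is possible for two very close mirrors with suitable profiles, and for arrays containing a number of mirrors only logarithmic in the cutoff.

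Section \ref{cl} sets up the classical theory. In Sec.~\ref{qu} we obtain the late-time correlators and prove the separability criterion. Section \ref{cav} treats the Casimir effect and the entanglement in a cavity, including the pointlike model of Ref.~\cite{Lin18}. Arrays are considered in Sec.~\ref{arr}, and Sec.~\ref{sum} is a summary. We set $c=\hbar=1$.

\section{Detector mirrors: Classical theory}
\label{cl}

Consider $N\ge2$ mirrors at rest. Mirror $j$ has an HO $Q_j$ of frequency $\Omega_j>0$, coupled to the common massless field $\Phi$ and to its own environment $Z_j$:
\begin{align}
S={}&\frac12\int dt\,dx\,(\dot\Phi^2-\Phi'^2)
+\sum_j\int dt\,\Big[\frac12(\dot Q_j^2-\Omega_j^2Q_j^2)-Q_j\int dx\,f_j\dot\Phi\Big]\nonumber\\
&+\sum_j\int dt\,dy\,\Big[\frac12(\dot Z_j^2-Z_j'^2)-Q_j\,g_j\dot Z_j\Big].
\end{align}
The momentum conjugate to $Q_j$ is $P_j=\dot Q_j$. The profiles $f_j(x)$ and $g_j(y)$ include the coupling constants. They are real, nonzero, square integrable, and compactly supported. The support of $f_j$ lies in an interval of length $w_j$, the thickness of the mirror, and these intervals do not overlap. We assume that the Fourier transform $\hat g_j(k)$ has no real zero, as for an exponential truncated to an interval, so that the environment damps every frequency.

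The model of Ref.~\cite{Lin18} corresponds to delta-function profiles. Here $1/w_j$ plays the role of the UV cutoff. It regulates noise and radiation reaction together, so the uncertainty relation always holds.

\subsection{Relaxation}
\label{rel}

Let the couplings be switched on at $t=0$. The field is
\begin{equation}
\Phi(t,x)=\Phi^{[0]}(t,x)+\frac12\sum_j\int dy\,f_j(y)\,Q_j(t-|x-y|),
\label{Phi}
\end{equation}
where $\Phi^{[0]}$ is free and only nonnegative time arguments of $Q_j$ contribute. The $Z_j$ have the same form. Substituting these solutions in the HO equations and taking the Laplace transform gives
\begin{equation}
K(s)\,Q(s)=sQ|_{t=0}+P|_{t=0}+F(s),\qquad
F_j=-\int f_j\dot\Phi^{[0]}-\int g_j\dot Z_j^{[0]},
\end{equation}
with the symmetric matrices
\begin{align}
K_{ij}(s)&=\Big[s^2+\Omega_j^2+\frac s2\tilde E_j(s)\Big]\delta_{ij}+\frac s2E_{ij}(s),\label{K}\\
E_{ij}(s)&=\iint dx\,dy\,f_i(x)f_j(y)e^{-s|x-y|}
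=\int\frac{dk}{2\pi}\frac{2s}{k^2+s^2}\hat f_i\hat f_j^*.\label{E}
\end{align}
The last form holds for ${\rm Re}\,s>0$, and $\tilde E_j$ is $E_{jj}$ with $g_j$ in place of $f_j$.

Let $v\neq0$ be a complex vector. For ${\rm Re}\,s>0$, Eq.~(\ref{E}) gives ${\rm Re}(v^\dagger Kv/s)\ge|v|^2\,{\rm Re}\,s>0$. For $s=-i\omega\ne0$ the same quantity is at least $\frac12\sum_j|\hat g_j(\omega)v_j|^2>0$. Also $K(0)={\rm diag}\,\Omega_j^2$. Hence $\det K$ has no zero in ${\rm Re}\,s\ge0$. A linear retarded equation with bounded delay and this property is exponentially stable \cite{HV93}, so the initial data of the HOs are forgotten at late times. The same argument applies to any subset of the mirrors.

\subsection{Reflectivity}
\label{refl}

Choose a gap of width $d>0$. Let $K_L$ be the block of $K$ belonging to the mirrors on its left, and put the left edge of the gap at $x=0$. An incident wave $e^{s(t+x)}$ exerts the force $-s\,b\,e^{st}$ on these mirrors, where
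\begin{equation}
b_j(s)=\int dx\,f_j(x)e^{-s|x|}.
\label{b}
\end{equation}
By Eq.~(\ref{Phi}) they reflect it with amplitude $-r_L$, where
\begin{equation}
r_L(s)=\frac s2\,b^TK_L^{-1}b .
\end{equation}
Define $r_R$ in the same way at the right edge. The off-diagonal block of $K$ has rank one, which gives
\begin{equation}
\det K=\det K_L\,\det K_R\,(1-z),\qquad z=r_Lr_Re^{-2sd}.
\label{det}
\end{equation}
For $s=\xi>0$, the kernel $e^{-\xi|x-y|}-e^{-\xi(|x|+|y|)}$ is $2\xi$ times the Dirichlet Green's function of $-\partial^2+\xi^2$ on a half-line, so it is a positive operator. Thus $K_L>\frac\xi2bb^T$, and
\begin{equation}
0\le r_L(\xi)<1,\qquad 0\le r_R(\xi)<1 .
\label{rb}
\end{equation}
Each amplitude vanishes at most at isolated points, since the $b_j$ are nonzero entire functions.

\section{Detector mirrors: Quantum theory}
\label{qu}

\subsection{Late-time correlators}

Suppose that $\Phi$ and the $Z_j$ start in their vacua, uncorrelated with the HOs. The symmetrized noise correlator is then
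\begin{equation}
\langle F_i(t),F_j(t')\rangle=-\frac1\pi\int_0^\infty d\omega\,{\rm Im}K_{ij}(-i\omega)\cos\omega(t-t').
\end{equation}
At late times $Q$ is linear in $F$, so the state of the HOs is Gaussian. With $G=K^{-1}$ one has $-G({\rm Im}K)G^\dagger={\rm Im}\,G$. This gives the standard result \cite{FRH11} that $\langle Q_i,P_j\rangle=0$, while $X_{ij}=\langle Q_i,Q_j\rangle$ and $Y_{ij}=\langle P_i,P_j\rangle$ are
\begin{align}
X&=\frac1\pi\int_0^\infty d\omega\,{\rm Im}\,G(-i\omega)=\frac1\pi\int_0^\infty d\xi\,G(\xi),\label{X}\\
Y&=\frac1\pi\int_0^\infty d\omega\,\omega^2\,{\rm Im}\,G(-i\omega)=\frac1\pi\int_0^\infty d\xi\,[1-\xi^2G(\xi)].\label{Y}
\end{align}
The contours can be rotated because $G$ is analytic in ${\rm Re}\,s\ge0$ and $E,\tilde E\to0$ there as $|s|\to\infty$. The integrals converge because $\xi E(\xi)$ and $\xi\tilde E(\xi)$ are bounded. Their $\xi$ forms are continuous as the $g_j$ are scaled to zero.

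We use two known facts about Gaussian states. First, if there are numbers $D_j>0$ with
\begin{equation}
X\ge{\rm diag}\,\frac1{2D_j},\qquad Y\ge{\rm diag}\,\frac{D_j}2,
\label{WW}
\end{equation}
the state is a mixture of displaced products of squeezed states, and so is fully separable \cite{WW01}. This criterion was applied to harmonic lattices in Ref.~\cite{AW08}. Thermal states of the fields, with any temperatures, only add a positive semidefinite matrix to the covariance and preserve the conclusion.

Second, let $n_+$ be a real unit vector, and let $n_-$ be obtained by reversing its components on a subset of the HOs. Put
\begin{equation}
{\cal P}=4\,(n_+^TXn_+)(n_-^TYn_-).
\label{P}
\end{equation}
If ${\cal P}<1$, the subset is entangled with the other HOs, with logarithmic negativity $E_{\cal N}\ge-\frac12\log_2{\cal P}$ \cite{Si00,VW02}.

We call a set of profiles \emph{always separable} if the late-time state is fully separable for all frequencies $\Omega_j$, all rescalings $f_j\to\lambda_jf_j$, all environments $g_j$, and all temperatures.

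\subsection{Separability at arbitrary coupling}
\label{crit}

Suppose that for all $\xi>0$ the self-energy lies between two diagonal matrices,
\begin{equation}
{\rm diag}\,S_j^-(\xi)\le\frac\xi2E(\xi)\le{\rm diag}\,S_j^+(\xi),\qquad
S_j^-(\xi)=\int\frac{\xi^2\,d\sigma_j(k)}{k^2+\xi^2},
\label{br}
\end{equation}
where $S_j^+$ is bounded and $\sigma_j$ is a finite positive measure. Suppose also that
\begin{equation}
J_j(\alpha)\equiv\int_0^\infty d\xi\,\frac{\xi^2S_j^-(\xi)-\alpha^2S_j^+(\xi)}{(\xi^2+\alpha^2)^2}\ge0
\quad\hbox{for all }\alpha>0\hbox{ and all }j.
\label{J}
\end{equation}
We show that (\ref{WW}) follows.

Let $U_j^\pm=\Omega_j^2+\frac\xi2\tilde E_j+S_j^\pm$. Matrix inversion reverses inequalities, so Eqs.~(\ref{X}) and (\ref{Y}) give $X\ge{\rm diag}\,X_j^0$ and $Y\ge{\rm diag}\,Y_j^0$, where
\begin{equation}
X_j^0=\frac1\pi\int_0^\infty\frac{d\xi}{\xi^2+U_j^+},\qquad
Y_j^0=\frac1\pi\int_0^\infty\frac{U_j^-\,d\xi}{\xi^2+U_j^-}.
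\end{equation}
It is enough to prove $X_j^0Y_j^0\ge1/4$ and take $D_j=2Y_j^0$. We drop the index $j$.

For any bounded smooth function $V$, integration by parts gives
\begin{equation}
\int_0^\infty d\xi\,\frac{\xi^2-\alpha^2}{(\xi^2+\alpha^2)^2}\,V=\int_0^\infty d\xi\,\frac{\xi\,V'}{\xi^2+\alpha^2}.
\label{ibp}
\end{equation}
The function $V=\Omega^2+\frac\xi2\tilde E$ is increasing by Eq.~(\ref{E}). Hence (\ref{J}) remains true with $U^\pm$ in place of $S^\pm$.

As a function of $\xi^2$, the sum $\xi^2+U^-$ is a complete Bernstein function. The reciprocal of such a function is a Stieltjes function (Theorem 7.3 of Ref.~\cite{SSV12}), so
\begin{equation}
{\cal G}(\xi)\equiv\frac1{\xi^2+U^-}=\int\frac{d\mu(\alpha)}{\xi^2+\alpha^2}
\end{equation}
with a positive measure $\mu$. The limits $\xi\to\infty$ and $\xi\to0$ show that $\int d\mu=1$ and $\int d\mu/\alpha^2<\infty$. Introduce the trial function
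\begin{equation}
\psi(\xi)=\int d\mu(\alpha)\,\frac{\alpha}{\xi^2+\alpha^2},\qquad\int_0^\infty\psi\,d\xi=\frac\pi2 .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
\frac{\pi^2}4\le\pi X^0\int_0^\infty d\xi\,(\xi^2+U^+)\psi^2 .
\label{CS}
\end{equation}
On the other hand, $U^-{\cal G}+\xi^2{\cal G}=1$ implies
\begin{equation}
\pi Y^0=\int_0^\infty d\xi\,\big[(U^-{\cal G})^2+\xi^2U^-{\cal G}^2\big],\qquad
U^-{\cal G}=\int\frac{\alpha^2\,d\mu(\alpha)}{\xi^2+\alpha^2}.
\end{equation}
The integrals of $(U^-{\cal G})^2$ and of $\xi^2\psi^2$ are equal, since both are
$\frac\pi2\iint d\mu(\alpha)d\mu(\beta)\,\alpha\beta/(\alpha+\beta)$. Therefore
\begin{equation}
\pi Y^0-\int_0^\infty d\xi\,(\xi^2+U^+)\psi^2
=\iint d\mu(\alpha)d\mu(\beta)\int_0^\infty d\xi\,
\frac{\xi^2U^--\alpha\beta\,U^+}{(\xi^2+\alpha^2)(\xi^2+\beta^2)} .
\label{dbl}
\end{equation}
The right side converges absolutely, because $U^\pm$ are bounded and $\int d\mu/\alpha<\infty$.

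For $\alpha=\beta$ the inner integral is nonnegative by (\ref{J}). For $\alpha<\beta$ we use the identity
\begin{equation}
\frac{\xi^2U^--\alpha\beta\,U^+}{(\xi^2+\alpha^2)(\xi^2+\beta^2)}
=\frac1{\beta-\alpha}\int_\alpha^\beta d\nu\,\frac{\xi^2U^--\nu^2U^+}{(\xi^2+\nu^2)^2}
+(U^+-U^-)\,\frac{\theta-\sin\theta\cos\theta}{2\xi(\beta-\alpha)} ,
\label{key}
\end{equation}
where $\alpha=\xi\tan\theta_1$, $\beta=\xi\tan\theta_2$, and $\theta=\theta_2-\theta_1$. To verify it, multiply by $2\xi(\beta-\alpha)$ and write $C=\cos(\theta_1+\theta_2)$. The left side becomes
$\sin\theta\,[(\cos\theta+C)U^--(\cos\theta-C)U^+]$,
and the first term on the right becomes
$(\theta+C\sin\theta)U^--(\theta-C\sin\theta)U^+$.

The last term of (\ref{key}) is nonnegative. The first term has a nonnegative $\xi$ integral by (\ref{J}). So (\ref{dbl}) is nonnegative, and (\ref{CS}) yields $X^0Y^0\ge1/4$.

Rescaling $f_j$ by $\lambda_j$ multiplies $S_j^\pm$ and $J_j$ by $\lambda_j^2$. We conclude that \emph{profiles satisfying (\ref{br}) and (\ref{J}) are always separable.}

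\section{Cavity of detector mirrors}
\label{cav}

\subsection{Casimir effect}

The late-time energy density in a gap follows from the scattering method of Jaekel and Reynaud \cite{JR91,GLR03}. We include the short calculation to show that it converges for our mirrors with no further cutoff.

The mirrors on the left, together with their environments, conserve energy. The wave they send into the gap is therefore the reflected wave plus an independent vacuum wave of weight $1-|r_L|^2$. The same holds on the right. Summing the multiple reflections, each direction of propagation has the spectral weight
\begin{equation}
\frac{1-|r_L|^2+|r_L|^2(1-|r_R|^2)}{|1-z|^2}=1+2\,{\rm Re}\frac z{1-z}
\end{equation}
relative to free space. The renormalized energy density is
\begin{equation}
\rho=\frac1\pi\,{\rm Re}\int_0^\infty d\omega\,\frac{\omega\,z(-i\omega)}{1-z(-i\omega)}
=-\frac1\pi\int_0^\infty d\xi\,\frac{\xi\,z(\xi)}{1-z(\xi)} .
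\label{rho}
\end{equation}
At large $|s|$ one has $r_{L,R}=O(|b|^2/|s|)$, and $b(-i\omega)$ is bounded and square integrable. So the first integral converges absolutely, and the arc at infinity does not contribute. By Eq.~(\ref{det}) no pole is crossed. With (\ref{rb}) we obtain, for every gap between any number of mirrors,
\begin{equation}
-\frac{\pi}{24d^2}<\rho<0 .
\label{rhob}
\end{equation}
For two identical pointlike mirrors, Eq.~(\ref{rho}) is the formula of Ref.~\cite{Lin18}. Bounds of this type for passive mirrors are known \cite{LJR97,KK06}. We need (\ref{rhob}) because it also holds in the entangled configurations found below.

\subsection{Late-time entanglement between mirror oscillators}
\label{pair}

Take two mirrors $A$ and $B$, and place the origin anywhere between them. With $b_j$ defined by Eq.~(\ref{b}), we have $E_{AB}=b_Ab_B$. Since $|2v_Av_Bb_Ab_B|\le v_A^2b_A^2+v_B^2b_B^2$, the bounds (\ref{br}) hold with
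\begin{equation}
S_j^\pm=\frac\xi2\,(E_{jj}\pm b_j^2).
\label{Spm}
\end{equation}
These are the self-energies of mirror $j$ facing a Neumann or a Dirichlet wall at the origin, as in Dirichlet-Neumann bracketing \cite{RS78}. In particular, $S_j^-=\xi^2\langle f_j,(-\partial_D^2+\xi^2)^{-1}f_j\rangle$ has the required form by the spectral theorem.

Let $f$ denote one of the profiles, written as a function of the distance $x\ge0$ from the origin. Using (\ref{ibp}) we find
\begin{align}
J(\alpha)&=\frac12\int_0^\infty d\xi\,\frac{\xi\,W(\xi)}{\xi^2+\alpha^2},\label{JW}\\
W(\xi)&=(\xi E_{jj})'-b_j^2
=\iint dx\,dy\,f(x)f(y)\Big[(1-\xi|x-y|)e^{-\xi|x-y|}-e^{-\xi(x+y)}\Big].\label{W}
\end{align}

Now let the cavity be symmetric, with $f_A(-x)=f_B(x)=\lambda f(x)$, equal frequencies $\Omega$, and equal environments. The modes $n_\pm=(1,\pm1)/\sqrt2$ then have exactly the self-energies $\lambda^2S^\pm$. In the limit $g_j\to0$, Eqs.~(\ref{X}) and (\ref{Y}) give
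\begin{equation}
n_+^TXn_+=\frac1{2\Omega}-\frac{\lambda^2}\pi\int_0^\infty\frac{S^+\,d\xi}{(\xi^2+\Omega^2)^2}+O(\lambda^4),\qquad
n_-^TYn_-=\frac\Omega2+\frac{\lambda^2}\pi\int_0^\infty\frac{\xi^2S^-\,d\xi}{(\xi^2+\Omega^2)^2}+O(\lambda^4),
\end{equation}
so that
\begin{equation}
{\cal P}=1+\frac{2\lambda^2}{\pi\Omega}J(\Omega)+O(\lambda^4).
\end{equation}
If $J(\alpha)<0$ for some $\alpha$, the HOs with $\Omega=\alpha$ are entangled at zero temperature for small $\lambda$ and sufficiently weak nonzero $g_j$. Together with Sec.~\ref{crit}, this proves the following.

\emph{Two mirrors with mirror-image profiles are always separable if and only if the integral (\ref{JW}) is nonnegative for every $\alpha>0$.}

Thus strong coupling cannot entangle such a pair unless arbitrarily weak coupling already does so at some frequency. This is in line with the numerical observation of Ref.~\cite{ZQK09}, for a Drude cutoff, that the critical distance is largest at the weakest damping examined.

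\subsection{Dependence on the profile}
\label{prof}

We first consider a log-concave profile $f\ge0$. Top-hat, triangular, parabolic, and truncated Gaussian profiles are examples. In Eq.~(\ref{W}) write
\begin{equation}
e^{-\xi|x-y|}-e^{-\xi(x+y)}=\xi\int_{|x-y|}^{x+y}dR\,e^{-\xi R}.
\end{equation}
At fixed $R$, parametrize the region $0<x-y<R<x+y$ by $x=p+(R+r)/2$ and $y=p+(R-r)/2$, with $p>0$ and $0<r<R$. The Jacobian is one. In the remaining term of (\ref{W}) put $R=|x-y|$. The result is
\begin{equation}
W=2\xi\int_0^\infty dR\,e^{-\xi R}\int_0^Rdr\int_0^\infty dp\,
\Big[f\Big(p+\frac{R-r}2\Big)f\Big(p+\frac{R+r}2\Big)-f(p)f(p+R)\Big].
\end{equation}
The two pairs of arguments have the same midpoint, and the first pair lies inside the second. Log-concavity makes the bracket nonnegative, so $W\ge0$.

\emph{Any two nonoverlapping mirrors with log-concave profiles are always separable, even when they touch.}

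Next let $f$ be an arbitrary profile, possibly changing sign, supported in $[h,h+w]$. Let $u$ be the decaying solution of $-u''+\xi^2u=f$ on the line, and put $u_1=u(h)$ and $u_2=u(h+w)$. Equation (\ref{E}) gives $(\xi E_{jj})'=4\xi\int u'^2dx$, and $b_j=2\xi u_1e^{-\xi h}$. Since $u$ is exponential outside the support,
\begin{equation}
\int u'^2dx\ge\frac\xi2(u_1^2+u_2^2)+\frac{(u_1-u_2)^2}w\ge\xi u_1^2\,\frac{\xi w+4}{2\xi w+4},
\end{equation}
where the last step minimizes over $u_2$. For $t\ge0$ one has $\ln[(2t+4)/(t+4)]\le t/4$. Hence
\begin{equation}
W\ge4\xi^2u_1^2\big(e^{-\xi w/4}-e^{-2\xi h}\big),
\end{equation}
which is nonnegative for $h\ge w/8$. We are free to place the origin anywhere in the gap, and so obtain the following.

\emph{Two mirrors with arbitrary profiles are always separable if their gap satisfies}
\begin{equation}
d\ge(w_A+w_B)/8 .
\label{quarter}
\end{equation}

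Some condition on the gap is necessary. From Eqs.~(\ref{JW}) and (\ref{W}),
\begin{equation}
2J(0^+)=\int_0^\infty\frac{d\xi}\xi\,W=\iint dx\,dy\,f(x)f(y)\Big[\ln\frac{x+y}{|x-y|}-1\Big].
\label{J0}
\end{equation}
The logarithmic term is the energy of a two-strip capacitor. This suggests its classical charge distribution, $f=[(x^2-k^2)(1-x^2)]^{-1/2}$ on $k<x<1$. The total charge is the complete elliptic integral ${\bf K}(k')$, with $k'=\sqrt{1-k^2}$. The potential $\int dy\,f(y)\ln|(x+y)/(x-y)|$ vanishes at $x=0$. Its derivative is $\pi[(k^2-x^2)(1-x^2)]^{-1/2}$ for $0<x<k$ and zero for $k<x<1$, so it equals $\pi{\bf K}(k)$ on the support. Therefore
\begin{equation}
2J(0^+)={\bf K}(k')\,\big[\pi{\bf K}(k)-{\bf K}(k')\big].
\end{equation}
For $0<k\le1/35$, the standard bounds ${\bf K}(k')>\ln(4/k)$ and ${\bf K}(k)\le\pi/(2k')$ give ${\bf K}(k')>4.94>\pi{\bf K}(k)$. This $f$ is not square integrable. However, by monotone convergence (\ref{J0}) is still negative for $\min(f,M)$ with $M$ large. The gap is $d=2k$ and the thickness is $w=1-k$.

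\emph{For every $0<d\le w/17$ there is a symmetric cavity with bounded nonnegative profiles whose HOs are entangled at late times.}

By (\ref{rhob}), such a cavity also has a convergent negative Casimir energy density. The sensitivity to the profile resembles that found for smeared modes of a free field \cite{ZCKB10,Ag23}.

\subsection{Pointlike mirrors with a frequency cutoff}
\label{point}

In Ref.~\cite{Lin18} two identical pointlike mirrors of frequency $\Omega_0$ are a distance $L>0$ apart, with field and environment damping constants $\gamma,\tilde\gamma>0$. The real-frequency integrals in (\ref{X}) and (\ref{Y}) are simply stopped at $\omega_M$. This prescription does not come from an action, so it needs its own argument.

With $\gamma_2=\gamma+\tilde\gamma$, the normal modes have $K_\pm(s)=s^2+\Omega_0^2+2s(\gamma_2\pm\gamma e^{-sL})$. These have no zeros in ${\rm Re}\,s\ge0$, since ${\rm Re}(K_\pm/s)\ge2\tilde\gamma$ there for $s\neq0$. Cauchy's theorem gives
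\begin{equation}
\frac1{K_\pm(\xi)}=\int_0^\infty\frac{d\mu_\pm(\omega)}{\omega^2+\xi^2},\qquad
d\mu_\pm=\frac4\pi\,\frac{\omega^2(\gamma_2\pm\gamma\cos\omega L)}{|K_\pm(-i\omega)|^2}\,d\omega .
\end{equation}
Thus $\int d\mu_\pm=1$ and $\int d\mu_\pm/\omega^2=\Omega_0^{-2}$. The variances of Ref.~\cite{Lin18} are
\begin{equation}
2X_\pm=\int_0^{\omega_M}\frac{d\mu_\pm}\omega,\qquad 2Y_\pm=\int_0^{\omega_M}\omega\,d\mu_\pm .
\end{equation}
Put $\Lambda=\max(\Omega_0,\gamma_2,1/L)$ and $\epsilon=4\gamma_2/\pi$. The variances increase with $\omega_M$, so it is enough to bound them at $\omega_M=100\Lambda$.

For $\omega\ge100\Lambda$ we have $|K_\pm|\ge\omega^2-\Omega_0^2-4\gamma_2\omega$, so $|K_\pm|^2\ge0.92\,\omega^4$. The weight above the cutoff is therefore $\mu_>\le0.022\,\epsilon/\Lambda$.

For the positions, use $K_\pm(\xi)\le\xi^2+\Omega_0^2+4\gamma_2\xi$. The Cauchy-Schwarz inequality with the trial function $1/(\xi^2+\Omega_0^2)$ gives $\frac2\pi\int_0^\infty d\xi/K_\pm\ge1/(\Omega_0+\epsilon)$. Hence
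\begin{equation}
2X_\pm\ge\frac1{\Omega_0+\epsilon}-\frac{\mu_>}{100\Lambda}\ge\frac1{\Omega_0+1.1\,\epsilon},
\label{Xb}
\end{equation}
where the last step uses $\Omega_0+1.1\epsilon<2.5\Lambda$.

For the momenta, introduce
\begin{equation}
q(\omega)=\omega-\frac32\Omega_0+\frac{\Omega_0^3}{2\omega^2}=\frac{(\omega-\Omega_0)^2(2\omega+\Omega_0)}{2\omega^2}\ge0 .
\end{equation}
The two sum rules imply $2Y_\pm\ge\Omega_0+\int_0^{\omega_M}q\,d\mu_\pm-\frac32\Omega_0\mu_>$. For $\omega\ge10\Lambda$ we have $q\ge0.85\,\omega$ and $|K_\pm|\le(\sqrt{1.04}+0.2)\,\omega^2$, so $|K_\pm|^2\le1.5\,\omega^4$. Integration by parts shows that $|\int_{10\Lambda}^{100\Lambda}d\omega\cos(\omega L)/\omega|\le2/(10\Lambda L)\le0.2$. Thus
\begin{equation}
2Y_\pm\ge\Omega_0+\frac{0.85}{1.5}(\ln10-0.2)\,\epsilon-0.033\,\epsilon\ge\Omega_0+1.15\,\epsilon .
\label{Yb}
\end{equation}
Equations (\ref{Xb}) and (\ref{Yb}) give (\ref{WW}) with $D_A=D_B=\Omega_0+1.1\epsilon$.

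\emph{In the model of Ref.~\cite{Lin18}, the late-time state of the HOs obeys the uncertainty relation and is separable whenever}
\begin{equation}
\omega_M\ge100\max(\Omega_0,\ \gamma+\tilde\gamma,\ 1/L).
\label{cut}
\end{equation}
The factor $100$ is not optimized. For the main example there ($\gamma=10$, $\tilde\gamma=1$, $\Omega_0=0.1$, $L=40$), the threshold is $\omega_M=1100\approx1.4\times10^4\,\pi/L$. This is well below the value $4.2\times10^5\,\pi/L$ up to which the Casimir integral was found to change sign.

\section{Array of detector mirrors}
\label{arr}

\subsection{Separability of short arrays}

Consider $N$ mirrors with nonnegative profiles, thicknesses $w_j\le w$, and gaps at least $d$. Put $m_j=\int f_j$ and $h=d/2$. For $i\ne j$ we have $0\le E_{ij}\le m_im_je^{-\xi d}$, so an upper bound in (\ref{br}) is
\begin{equation}
S_j^+=\frac\xi2\big[E_{jj}+(N-1)m_j^2e^{-\xi d}\big].
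\end{equation}
For the lower bound, enclose each mirror in a cell with Dirichlet walls a distance $h$ from its two edges. The cells do not overlap. For any source $\varphi$,
\begin{equation}
\langle\varphi,(-\partial^2+\xi^2)^{-1}\varphi\rangle=\sup_u\int dx\,(2\varphi u-u'^2-\xi^2u^2).
\end{equation}
Restricting $u$ to vanish on the walls and outside the cells shows that (\ref{br}) holds with $S_j^-=\xi^2\langle f_j,G_j^Df_j\rangle$. Here $G_j^D$ is the Dirichlet Green's function of cell $j$.

For $y$ in the mirror, $e^{-\xi|x-y|}-2\xi G_j^D(x,y)$ solves the homogeneous equation in $x$ and is at most $e^{-\xi h}$ on the walls. By the maximum principle it is at most $e^{-\xi h}$ throughout the cell. Dropping the index $j$, we obtain
\begin{equation}
S^+-S^-\le\frac\xi2\,Nm^2e^{-\xi h}.
\label{dS}
\end{equation}

We also need a lower bound on ${\cal T}\equiv2(S^-)'=4\xi\int u'^2dx$, where now $u=G^Df$. Let the mirror occupy $[0,a]$ with $a\le w$. Put $u_1=u(0)$, $u_2=u(a)$, and $c=\coth\xi h\ge1$. Between the mirror and each wall $u$ is a hyperbolic sine, which gives
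\begin{equation}
{\cal T}\ge2\xi^2c\,(u_1^2+u_2^2)+4\xi\int_0^au'^2dx\ge\xi^2c\,(u_1+u_2)^2+4\xi\int_0^au'^2dx .
\end{equation}
Integrating $f=-u''+\xi^2u$ over the mirror gives
\begin{equation}
m=\xi\Big(c+\frac{\xi a}2\Big)(u_1+u_2)-\xi^2\int_0^a\Big(x-\frac a2\Big)u'\,dx .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
m^2\le{\cal T}\Big[\frac{(c+\xi a/2)^2}c+\frac{(\xi a)^3}{48}\Big]\le{\cal T}\,c\,e^{\xi w}.
\end{equation}
Since $\tanh\xi h\ge1-e^{-\xi h}$, it follows that ${\cal T}/\xi\ge m^2\int_w^{w+h}dr\,e^{-\xi r}$.

Let $\phi(\xi)=\xi^2/(\xi^2+\alpha^2)$, which increases from zero. Equations (\ref{J}), (\ref{ibp}), and (\ref{dS}) give
\begin{equation}
2J(\alpha)\ge\int_0^\infty d\xi\,\Big[\phi\,\frac{\cal T}\xi-\frac N2m^2\phi'e^{-\xi h}\Big]
\ge m^2\int_0^\infty d\xi\,\phi'\Big[\int_w^{w+h}\frac{dr}r\,e^{-\xi r}-\frac N2e^{-\xi h}\Big].
\end{equation}
Put $\ell=\ln(1+h/w)$. Jensen's inequality for the probability measure $dr/(\ell r)$ shows that the $r$ integral is at least $\ell\,e^{-\xi h/\ell}$. The last bracket is therefore nonnegative if $\ell\ge N/2\ge1$.

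\emph{An array with nonnegative profiles is always separable if}
\begin{equation}
N\le2\ln\Big(1+\frac d{2w}\Big).
\label{Nlow}
\end{equation}

\subsection{Entanglement of long arrays}

Now take an even number $N$ of identical top-hat mirrors, with thickness $w$, spacing $L=d+w$, frequency $\Omega$, and $m_j=\lambda$. By Sec.~\ref{prof}, any two of them taken alone are always separable. Write $E=\lambda^2\bar E$, and choose
\begin{equation}
(n_+)_j=\frac1{\sqrt N},\qquad(n_-)_j=\frac{(-1)^j}{\sqrt N},\qquad\lambda^2=\frac{2B\Omega}N,
\end{equation}
with $B>0$ fixed. We estimate ${\cal P}$ at zero temperature as $g_j\to0$ and then $\Omega\to0$. Any strict inequality obtained in this limit also holds for small nonzero $\Omega$ and $g_j$.

Since $\bar E(0)=Nn_+n_+^T$, substituting $\xi=\Omega t$ in (\ref{X}) and using dominated convergence gives
\begin{equation}
2\Omega\,n_+^TXn_+\to I(B)\equiv\frac2\pi\int_0^\infty\frac{dt}{1+Bt+t^2}.
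\end{equation}
In (\ref{Y}) we use $(A+S)^{-1}\ge A^{-1}-A^{-1}SA^{-1}$, with $A=\xi^2+\Omega^2$ and $S=\xi E/2$. This yields
\begin{equation}
\frac2\Omega\,n_-^TYn_-\le1+\frac{2B\kappa}{\pi N},\qquad
\kappa=\int_0^\infty\frac{d\xi}\xi\,n_-^T\bar En_-=-\frac1N\iint dx\,dy\,\varphi(x)\varphi(y)\ln|x-y| .
\end{equation}
Here $\varphi=\sum_j(-1)^jf_j/\lambda$ has zero integral.

Group the mirrors into $N/2$ consecutive dipoles, and let $\langle\cdot\rangle$ denote the average over $x,y\in[0,w]$. Two dipoles $n\ge1$ steps apart have the interaction energy $\langle\ln(1-L^2/r^2)\rangle$ with $r=2nL+x-y>L$, which is negative. Keeping only the self-energies of the dipoles,
\begin{equation}
\kappa\le\langle\ln(L+x-y)\rangle-\langle\ln|x-y|\rangle\le\kappa_0\equiv\ln\frac Lw+\frac32 .
\end{equation}
The last step uses Jensen's inequality and $\langle\ln|x-y|\rangle=\ln w-3/2$. Altogether,
\begin{equation}
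\limsup{\cal P}\le\Big(1+\frac{2B\kappa_0}{\pi N}\Big)I(B)=1-\frac B\pi\Big(1-\frac{2\kappa_0}N\Big)+O(B^2).
\label{Parr}
\end{equation}
This is less than one for small $B$ if $N>2\kappa_0$.

\emph{For suitable $\Omega$, $\lambda$, and $g_j$, the odd-numbered mirrors are entangled with the even-numbered ones whenever $N$ is even and}
\begin{equation}
N>2\ln\Big(1+\frac dw\Big)+3 .
\label{Nup}
\end{equation}

Let $N_c$ be the smallest number of mirrors with nonnegative profiles, thickness at most $w$, and gaps at least $d$ that can be entangled. Equations (\ref{Nlow}) and (\ref{Nup}) give
\begin{equation}
2\ln\Big(1+\frac d{2w}\Big)<N_c\le2\ln\Big(1+\frac dw\Big)+5 .
\label{Nc}
\end{equation}
For $d/w=10^6$, for example, 26 mirrors are always separable and 32 can be entangled.

The entanglement need not be small. The substitution $t\to1/t$ shows that $I(B)\le4\ln(1+B)/(\pi B)$. Choosing $B=\pi N/(2\kappa_0)$ in (\ref{Parr}), we find
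\begin{equation}
\liminf E_{\cal N}\ge\frac12\log_2\frac{\pi B}{8\ln(1+B)},
\end{equation}
which grows without bound with $N$ at fixed $d/w$.

The mechanism is visible in (\ref{Parr}). The field damps the uniform mode at a rate proportional to $N$ and narrows its position distribution accordingly. The momentum noise that it adds to the staggered mode grows only as $\ln(L/w)$. Entanglement between blocks without entanglement between pairs is known in harmonic chains \cite{AEPW02,KVKB06}, and transient harvesting with several detectors has been studied perturbatively \cite{SKN26}. Equation (\ref{Nc}) locates the onset of such collective entanglement in the stationary state, for all couplings.

\section{Summary}
\label{sum}

We have shown that the late-time separability of detector mirrors follows from one linear inequality per mirror, Eq.~(\ref{J}), whatever the coupling strengths, frequencies, environments, and temperatures. For two mirrors with mirror-image profiles the inequality is necessary as well as sufficient.

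The separability observed numerically in Ref.~\cite{Lin18} is now proved in that model for all parameters obeying (\ref{cut}). For mirrors of finite thickness it holds for all log-concave profiles, and for arbitrary profiles under the geometric condition (\ref{quarter}).

A convergent Casimir energy density does not imply separability, however. Two mirrors with suitable profiles can be entangled when $d\le w/17$, and an array can be entangled at any spacing once it contains $2\ln(d/w)+O(1)$ mirrors. The Casimir energy density is finite and negative in both cases.

Some questions remain open. For two mirrors of equal thickness and arbitrary profiles, we have only located the critical value of $d/w$ between $1/17$ and $1/4$. The additive constant in $N_c$ is also undetermined. Our entangled examples consist of under-damped mirrors whose resonant wavelength is long compared with the whole system. We have not shown that entanglement occurs for over-damped, broadband mirrors, although all the separability results cover that regime.

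\end{document}
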